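# One-parameter scaling without a β function for light localized by random gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove one-parameter scaling of the participation number in a waveguide array with weak random gain and loss. The result holds for bounded, independent disorder of any distribution, and uniformly in the array size up to the thermodynamic limit. The decay rate of the modes and the distribution of their growth rates are obtained in closed form. We also show that the scaling function is not monotonic: the participation ratio first rises above its clean value 2/3 and only then decays. The scaling law therefore holds, but it cannot be written as a flow with a single-valued β function.

---

Multiple scattering localizes waves in one dimension, and the scatterers need not conserve energy. Basiri, Bromberg, Yamilov, Cao and Kottos [1] found numerically that randomness in the imaginary part of the refractive index alone localizes the modes of a waveguide array. Localization by random dissipation has since been observed [2].

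The central claim of Ref. [1] concerns the participation number $\xi=(\sum_n|\phi_n|^2)^2/\sum_n|\phi_n|^4$ in an array of $N$ waveguides. The ratio $p_N=\langle\xi\rangle/N$ was postulated to be a function $f(\xi_\infty/N)$ of the large-$N$ participation number $\xi_\infty$, and this was supported by a data collapse. Inverting $f$ then gave

$$\partial p_N/\partial\ln N=\beta(p_N).\tag{1}$$

Here we prove the postulate at weak disorder, for the whole distribution of $\xi$ as well as its mean. We identify the scaling function and compute its initial slope. For gain–loss disorder the slope is positive, so $f$ has no inverse and Eq. (1) fails.

Several earlier results are close to ours. Later work on this model includes numerics at the band center [3] and a perturbative expansion of the decay rate at fixed energy off the real band [4]. That expansion does not reach the strip of width $\sim(\text{disorder})^2$ that contains the typical eigenvalues. Kazakopoulos and Moustakas [5] found a decay rate of "$y\coth y$" type for the Zakharov–Shabat operator, which has no forward scattering and whose decay rate vanishes on the real axis. We borrow their reduction to a one-dimensional diffusion. Conductance scaling in non-Hermitian chains is treated in Ref. [6].

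For Hermitian disorder, eigenvector scaling is well understood [7–10], and we use the diffusion limit in the manner of Refs. [8,9]. In our setting the eigenvectors are not orthogonal and the eigenvalues do not interlace, so the passage to $N=\infty$ needs a different argument. Ours adapts the exclusion of double resonances [11] and subharmonic estimates [12].

***Physical set-up –*** The modes solve

$$\omega\phi_n=-\phi_{n+1}-\phi_{n-1}-iwv_n\phi_n,\qquad\phi_0=\phi_{N+1}=0.\tag{2}$$

The $v_n$ are independent, identically distributed, bounded complex variables with

$$\mathbb Ev=0,\qquad\mathbb E|v|^2=1,\qquad\mathbb Ev^2=\mu,\qquad s:=\operatorname{Re}\mu>-1.$$

Only Hermitian disorder, $s=-1$, is excluded, and binary disorder is allowed. A nonzero mean merely shifts $\omega$. The model of Ref. [1] has $\mu=1$ and $w^2=W^2/3$. Eigenvalues are counted with algebraic multiplicity; each has a unique eigenvector up to a factor.

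Put $\omega=-2\cos q$. Near a wave number $k\in[k_0,\pi-k_0]$, with $k_0>0$ fixed, define the length and the scaled growth rate

$$\ell=4\sin^2k/w^2,\qquad y=-\ell\operatorname{Im}q .$$

Thus $\operatorname{Im}\omega\simeq-w^2y/(2\sin k)$. Write $\phi_n=a_n+b_n$ and $\phi_{n-1}=e^{-iq}a_n+e^{iq}b_n$. Then $X_n=(a_n,b_n)^T$ obeys $X_{n+1}=T_nX_n$, with

$$T_n=e^{iq\sigma_z}(1-\kappa v_n\mathcal N),\qquad\kappa=\frac{w}{2\sin q},\qquad\mathcal N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.\tag{3}$$

Let $M_{m,n}=T_{n-1}\cdots T_m$ and $\mathbf e=(1,-1)^T$, and let $\wedge$ denote the $2\times2$ determinant. The eigenvalues of a chain with ends $n_1,n_2$ are the zeros of $D=\mathbf e\wedge M_{n_1,n_2}\mathbf e$.

Set $e^{iq}=e^{ik+\lambda/\ell}$, $\lambda=y+ip$ and $t=n/\ell$. Lemma 2 of the Supplemental Material shows that, off the band center, $e^{-ikn\sigma_z}X_n$ converges as $w\to0$ to the solution of the Itô equation

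$$dX=\lambda\sigma_zX\,dt+dG\,X,\qquad G=\begin{pmatrix}B&Z_1\\Z_2&-B\end{pmatrix}.\tag{4}$$

The entries of $G$ are complex Brownian motions. Their only nonzero covariations are $|dB|^2=|dZ_j|^2=dt$ and $dB^2=-dZ_1dZ_2=\mu\,dt$.

***Decay rate in the thermodynamic limit –*** Let $\Gamma=\lim n^{-1}\mathbb E\ln\|M_{0,n}\|$.

**Theorem 1.** *Let $w\to0$ with $y$ fixed, $\operatorname{Re}q=k$ and $\ell|k-\pi/2|\to\infty$. Then $\ell\,\Gamma\to\gamma(y)$, where*

$$\gamma(y)=y\coth(\alpha y)-\frac s2>0,\qquad\alpha=\int_{-\infty}^{\infty}\frac{dt}{\cosh t+2+3s}.\tag{5}$$

*Proof.* By Itô's formula, $\ln|ab|$ has drift $-s$. The variable $x=\ln|a/b|$ is an autonomous diffusion with generator

$$K(x)\partial_x^2+2y\,\partial_x,\qquad K=\tfrac12(\cosh2x+2+3s).$$

Let $u(x)=\int_0^xdx'/K$, which ranges over $(-\alpha/2,\alpha/2)$. Define $h$ by $h(0)=0$ and

$$h'(x)=\coth(\alpha y)-e^{-2yu(x)}/\sinh(\alpha y),$$

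with $h'=2u/\alpha$ at $y=0$. Then $Kh''+2yh'=2y\coth(\alpha y)$ and $h'(\pm\infty)=\pm1$.

Near $x=\pm\infty$, the difference $h-|x|$ is analytic in $e^{-2|x|}$. Hence $V=\ln|ab|+h(x)$ is smooth on $\mathbb C^2\setminus\{0\}$, and $V(X(t))-2\gamma t$ is a martingale. Moreover $|h'-\operatorname{sgn}x|\le\min\{2,C(1+|y|)e^{-2|x|}\}$, so $V=2\ln|X|+O(\ln(2+|y|))$. For every unit initial vector it follows that

$$\mathbb E\ln|X(t)|=t\gamma(y)+O(\ln(2+|y|)).\tag{6}$$

On the lattice, super- and subadditivity give

$$\inf_{|X|=1}\mathbb E\ln|M_{0,n}X|\le n\Gamma\le\mathbb E\ln\|M_{0,n}\|\le\sup_{|X|=1}\mathbb E\ln|M_{0,n}X|+C.$$

Take $n=\lfloor t\ell\rfloor$, apply Lemma 2 and Eq. (6), and let $t\to\infty$. Finally, $\gamma\ge1/\alpha-s/2$. This is positive for $s\le0$, and also for $0<s\le1$ because then $\alpha<2$. ∎

For pure gain and loss, $\alpha=\ln(5+2\sqrt6)/\sqrt6\approx0.936$ and $\gamma(0)\approx0.569$. At large $|y|$, Eq. (5) approaches $|y|-s/2$, in agreement with Ref. [4]. The perturbative formula of Ref. [1] reduces in this regime to $|y|+1/2$, which is the result for real disorder.

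***One-parameter scaling –*** Solve Eq. (4) on $[0,\tau]$ with $X(0)=\mathbf e$. The limiting modes are the zeros $\lambda_j=y_j+ip_j$ of

$$e^{i\theta}a(\tau)+e^{-i\theta}b(\tau),$$

where $\theta$ is an independent uniform phase. Each has a scaled participation number

$$\zeta_j=\frac{\big(\int_0^\tau(|a|^2+|b|^2)\,dt\big)^2}{\int_0^\tau(|a|^4+|b|^4+4|ab|^2)\,dt}\le\tau .$$

Define

$$P_\tau(g)=\frac\pi\tau\,\mathbb E\sum_{0\le p_j<1}g(y_j,\zeta_j),\qquad F(\tau)=\frac{P_\tau(\zeta)}{\tau},\qquad F(0)=\frac23.\tag{7}$$

These depend on the disorder only through $\mu$.

The substitution $X\to e^{ict\sigma_z}X$ shifts $\lambda$ by $ic$ and preserves the law of the noise. The zeros are therefore stationary in $p$. As in the Thouless formula, their mean density is $(2\pi)^{-1}$ times the Laplacian of

$$U(y)=\mathbb E\ln|e^{i\theta}a+e^{-i\theta}b|=\mathbb E\ln\max(|a|,|b|).$$

By Eq. (6), the convex function $U$ has asymptotic slopes $\pm\tau$. Hence $P_\tau$ is a probability measure with $y$-marginal $U''/2\tau$. Since $U/\tau\to\gamma$, this marginal tends to $\gamma''/2$ as $\tau\to\infty$.

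Let $J\subset[k_0,\pi-k_0]$ be an interval centered at $k$; it may contain $\pi/2$. For a quantity attached to each mode, $\langle\cdot\rangle$ is its expected sum over modes with $\operatorname{Re}q\in J$, divided by their expected number. A *test function* is a locally Lipschitz function that, together with its gradient, grows at most polynomially.

**Theorem 2.** *Let $w\to0$, $N\to\infty$ and $|J|\to0$, subject only to $|J|\min(N,\ell)\to\infty$. Then*

$$p_N=(1+o(1))\,F(N/\ell).\tag{8}$$

*The function $F$ is continuous and positive on $[0,\infty)$, and $\tau F(\tau)=A+O(1/\tau)$ with $0<A<\infty$.*

*If $N/\ell\to\tau\in(0,\infty]$, then $\langle g(y,\xi/\ell)\rangle\to P_\tau(g)$ for every test function $g$. Here $P_\infty=\lim P_\tau$, and under $P_\infty$ the growth rate has density*

$$\rho(y)=\alpha\,\frac{\alpha y\coth(\alpha y)-1}{\sinh^2(\alpha y)}.\tag{9}$$

The proof is in the Supplemental Material. No relation between $N$ and $w$ is assumed, so one may send $N\to\infty$ first. Both the upper and the lower limit of $\langle\xi\rangle$ then satisfy

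$$\xi_\infty=(A+o(1))\,4\sin^2k/w^2 .$$

This proves the postulate of Ref. [1], with $f(\Lambda)=F(A/\Lambda)=\Lambda+O(\Lambda^2)$. Their fit $\xi_\infty=19.25/W^2$ would correspond to $A\approx1.6$.

For a fixed window, subdividing $J$ replaces $F(N/\ell)$ in Eq. (8) by its average over $k\in J$. In particular, the mean of $\xi$ over the whole spectrum of a long array is at least $c/W^2$. The whole-spectrum law $W^{-1.27}$ fitted in Ref. [1] therefore cannot be asymptotic.

***Overshoot and the β function –*** The scaling function can be expanded for short arrays.

**Theorem 3.** *As $\tau\to0$,*

$$F(\tau)=\frac23\Big(1+\frac s3\,\tau\Big)+O(\tau^{3/2}).\tag{10}$$

*If $s>0$, in particular for pure gain and loss, there are $\tau_1<\tau_2$ and $c>1$ with*

$$F(c\tau_1)>F(\tau_1)=F(\tau_2)>F(c\tau_2).$$

*Thus $p_N$ does not determine $p_{cN}$, and there is no single-valued flow (1).*

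*Proof.* Rescale Eq. (4) to $t\in[0,1]$, so that the noise is $\sigma\,dG$ with $\sigma^2=\tau$. By the shift symmetry, $F$ is the expected sum of $\zeta_j$ over one period $-\pi/2\le p_j<\pi/2$ at $\theta=0$. The expected number of these zeros is one, and now $\zeta_j\le1$.

Picard iteration gives, locally uniformly in $\lambda$ and in every $L^m$, an expansion of $X$ to first order in $\sigma$ with remainder $O(\sigma^2)$. At $\sigma=0$ the boundary function is $2\sinh\lambda$. By Rouché's theorem there is exactly one zero $\lambda_0$ in $|\lambda|<1$, outside an event of probability $O(\sigma^m)$ for every $m$. All other zeros then contribute $O(\sigma^m)$. At $\lambda_0=O(\sigma)$,

$$a=1+\lambda_0t+\sigma(B-Z_1)+O(\sigma^2),\qquad-b=1-\lambda_0t-\sigma(B+Z_2)+O(\sigma^2).$$

To first order, $z=\ln|ab|$ is a Brownian motion of variance rate $(1-s)\tau$. Because $x(1)=0$, the function $x=\ln|a/b|$ is to first order a Brownian bridge of variance rate $3(1+s)\tau$. With a bar denoting $\int_0^1dt$,

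$$\zeta=\frac{\big(\overline{2e^z\cosh x}\big)^2}{\overline{e^{2z}(2\cosh2x+4)}}=\frac23\Big[1-\big(\overline{z^2}-\bar z^2\big)+\tfrac13\overline{x^2}\Big]+O(\sigma^3).$$

The two quadratic terms have means $-(1-s)\tau/6$ and $(1+s)\tau/6$. This gives Eq. (10).

For $s>0$, $F$ exceeds $2/3$ at small $\tau$ and tends to zero at infinity. Choose a level between $2/3$ and $\max F$. Let $\tau_1$ and $\tau_2$ be the first and last points at that level, and let $c\tau_1$ be a maximizer of $F$. ∎

The two quadratic terms have a simple meaning. Fluctuations of the envelope lower $\xi$. An imbalance between the two traveling waves fills in the nodes of the standing wave and raises $\xi$. For pure gain and loss the first effect vanishes at this order. A related rise was seen numerically in disordered PT-symmetric arrays [13].

***Conclusions –*** At weak disorder the mode statistics in the bulk of the band depend on size, energy and disorder strength only through $N/\ell$. The universality classes are labeled by $\mu$. Equation (10) shows that the classes with $s>0$ and $s<0$ cannot be matched by rescaling lengths. When gain and loss dominate, the participation ratio is not a valid renormalization variable.

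We have not evaluated $A$ or the full function $F$ in closed form. The band edges and the beam dynamics studied in Ref. [1] are not treated here.

---

# Supplemental Material

Lengths are now measured in units of a large integer number $\nu$ of sites, with $w^2\nu\le C_0$. Accordingly $e^{iq}=e^{ik+\lambda/\nu}$ and $y=\operatorname{Re}\lambda=-\nu\operatorname{Im}q$. Constants may depend on $k_0$, $C_0$, the law of $v$ and the test function, but not on $w$, $\nu$ or the chain length.

## S1. A priori bounds and the diffusion limit

Let $R_{\max}$ be the least power of two above $C_1\sqrt\nu$, where $C_1$ is a large constant.

**Lemma 1.** *For a chain of length $d\ge1$ there is a random power of two $Y\in[1,R_{\max}]$ with $\mathbb P(Y>R)\le C_mdR^{-m}$ for every $m$. Every eigenvalue with $|p|\le1$ has $|y|<Y$. For each dyadic $R\in[Y,R_{\max}]$ the following hold.*

*(i) For $|\lambda|\le20R$, $\|M_{j,n}^{\pm1}\|\le Ce^{CR|n-j|/\nu}$, and every solution obeys $\sum|\phi_n|^2\ge c(\nu/R)\max|X_n|^2$.*

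*(ii) $|D(R)|\ge1/2$. In $|\lambda|\le10R$, $D$ has at most $CRd$ zeros, and $\int(\ln|D|)^2d^2\lambda\le CR^4d^2$.*

*Proof.* Cut the chain into blocks of between $\nu/2R$ and $2\nu/R$ steps. On a block starting at $j$, write

$$M_{j,n}=e^{iq(n-j)\sigma_z}(1+Q_n).$$

Then $Q_n$ is a martingale, holomorphic in $\lambda$. For $|\lambda|\le40R$ its increments are at most $Cw\|1+Q_n\|$. The Burkholder and Gronwall inequalities, followed by Cauchy's formula, give

$$\mathbb E\sup_{n,\,|\lambda|\le20R}\|Q_n\|^m\le C_mR^{-m/2}.\tag{S1}$$

Call $R$ good if this supremum is at most $1/100$ on every block. The value $R_{\max}$ is always good, because there $\|Q_n\|\le e^{Cw\nu/R_{\max}}-1$. Let $Y$ be the least $R$ such that all dyadic values from $R$ to $R_{\max}$ are good. A union bound gives the tail of $Y$.

Part (i) follows by multiplying block matrices and using $|X_n|\asymp|\phi_n|+|\phi_{n-1}|$.

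If $y\ge R$ and $|\lambda|\le20R$, each block maps the cone $|b|\le|a|$ into $|b|\le|a|/2$ and increases $|a|$. Hence $|D|\ge1/2$ there. The case $y\le-R$ is symmetric. Since $|\operatorname{Im}\omega|\le w\|v\|_\infty$ forces $|y|\le R_{\max}$, no eigenvalue with $|p|\le1$ has $|y|\ge Y$.

Finally, $\ln|D|\le CRd$ on $|\lambda|\le20R$. The Poisson–Jensen formula centered at $\lambda=R$ then gives (ii). ∎

**Lemma 2.** *Let $\nu\to\infty$, $\nu/\ell\to\sigma^2$ and $\nu|k-\pi/2|\to\infty$. With $n=\lfloor t\nu\rfloor$, the matrix $e^{-ikn\sigma_z}M_{0,n}$ converges in law, locally uniformly in $(t,\lambda)$, to the fundamental matrix of Eq. (4) with noise $\sigma\,dG$. All moments stay bounded.*

*For $k=\pi/2$ the same holds with $G=\mathcal N_+B_++\mathcal N_-B_-$. Here $B_\pm$ are independent nonzero complex Brownian motions and $\mathcal N_\pm=\left(\begin{smallmatrix}1&\pm1\\\mp1&-1\end{smallmatrix}\right)$.*

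*Proof.* In this frame one step is $e^{\lambda\sigma_z/\nu}(1-\kappa v_n\mathcal N_n)$, with

$$\mathcal N_n=\begin{pmatrix}1&e^{-2ikn}\\-e^{2ikn}&-1\end{pmatrix}.$$

In the first case, the partial sums of $e^{2ikn}$ and $e^{4ikn}$ are $o(\nu)$. The functional central limit theorem then gives $-\nu^{-1/2}\sum v_n\mathcal N_n\Rightarrow G$. At $k=\pi/2$, even and odd sites give $B_+$ and $B_-$.

The driving terms are a martingale of bounded variance and a drift of bounded variation. Their convergence implies convergence of the solutions, jointly at finitely many $\lambda$ [14]. Burkholder's inequality bounds the $m$th moment of an increment by $C|t-t'|^{m/2}$ at lattice times. With Cauchy's formula this gives tightness and the moment bounds. ∎

## S2. Uniform growth of transfer matrices

In S2 and S3 we also assume $w^2\nu\ge1/C_0$, with $w$ small.

**Lemma 3.** *Let $\operatorname{Re}q\in[k_0/2,\pi-k_0/2]$ and $|y|\le20R_{\max}$. For every unit vector $X$ and every transfer matrix $M$ over a length $t$,*

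$$\mathbb P\big(|M^{\pm1}X|\le e^{ct}\big)\le C(1+|y|)e^{-ct}.$$

*Proof.* Conjugation by $\sigma_x$ shows that $M^{-1}$ has the law of a bounded conjugate of $M$. So it suffices to treat $M$. Take $y\ge0$; for $y<0$, exchange $a$ and $b$.

Use the norm $|X|_y^2=|a|^2+|b|^2/(1+y)$. Let $M^T$ be the matrix over length $T/(1+y)$. The estimate (S1) holds on this length with constants depending on $T$. Hence $(M^T)^{\pm1}$ has bounded moments in the norm $|\cdot|_y$.

We claim that there is a $T_0$ such that, for all small $w$ and all allowed $q$, some integer $T\le T_0$ satisfies

$$\inf_{|X|_y=1}\mathbb E\ln|M^TX|_y\ge1.\tag{S2}$$

Otherwise there is a sequence $w\to0$ along which (S2) eventually fails for each $T$. A subsequence falls into one of three cases.

*(a) $y$ converges and $\nu|\operatorname{Re}q-\pi/2|\to\infty$.* Lemma 2, Eq. (6) and $\gamma>0$ give (S2) for large $T$.

*(b) $y$ and $\nu(\operatorname{Re}q-\pi/2)$ converge.* Use the band-center limit of Lemma 2, whose Itô and Stratonovich forms agree because $\mathcal N_\pm^2=0$. By the Stroock–Varadhan support theorem, the closed group generated by the time-one matrices contains $\{\exp(tz\mathcal N_\pm)\}_{t\in\mathbb R}$ for some $z\ne0$. These two unipotent groups fix different lines. So the group is noncompact and preserves no finite set of lines.

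For independent, identically distributed $SL_2(\mathbb C)$ matrices with these properties and a finite logarithmic moment, $n^{-1}\mathbb E\ln|M_n\cdots M_1X|$ converges to a positive limit, uniformly in unit $X$. This is Furstenberg's theorem [15]. It gives (S2) for large $T$.

*(c) $y\to\infty$.* In coordinates orthonormal for $|\cdot|_y$, all entries of $Q$ tend to zero except the upper right one. That entry equals

$$-\sqrt{1+y}\,\kappa\sum_jv_je^{-2iqj}+o(1).$$

Along a subsequence it tends to a centered Gaussian $Z$ with $c\le\mathbb E|Z|^2\le C$, uniformly in $T\ge1$. The limit of $\mathbb E\ln|M^TX|_y$ is then at least $T+\mathbb E\ln|X_1+ZX_2|\ge T-C$.

Each case is a contradiction, so (S2) holds. Taylor expansion now gives $\mathbb E|M^TX|_y^{-\delta}\le1-\delta/2$ for a small fixed $\delta>0$. Iterate over independent blocks, return to the Euclidean norm, and apply Markov's inequality. ∎

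## S3. Locality of the mode statistics

Let $g(\lambda,\zeta)$ be a test function that vanishes for $|p|\ge1$. Divide the lattice into cells of $\nu$ sites. For a chain $\mathcal C$ and a cell $I$, let

$$S_I(\mathcal C)=\sum_jg(\lambda_j,\xi_j/\nu)\,\frac{\sum_{n\in I}|\phi^{(j)}_n|^2}{\sum_n|\phi^{(j)}_n|^2}.$$

**Lemma 4.** *Let $\mathcal C\subset\mathcal C'$ be chains of length at least 1 that meet $I$ and lie within distance $2d$ of it. Suppose they share one end, and their other ends are at distance at least $d\ge1$ from $I$. Then, for every $m$,*

$$\mathbb E|S_I(\mathcal C)-S_I(\mathcal C')|\le C_md^{-m}.$$

*Proof.* By Lemma 1, the second moments of $S_I$ are bounded by a power of $d$. We may therefore assume $d$ large and discard events of probability $O(d^{-\infty})$.

By reflection, let the left end be shared. Put the origin at the right edge of $I$. If the left end is within $d^{1/9}$ of the origin, set $L=d^{1/9}$ (the *short* case). Otherwise set $L=d^{1/81}$ (the *long* case). Below, "poly" means a fixed power of $L$.

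Cut at $z_+=L$ and, in the long case, at $z_-=-L$. The outer chains beyond the cuts have length at least $L^9-L$. Call their boundary functions $D_+$, $D'_+$ and $D_-$, with $D_-=1$ in the short case. They are independent of the disorder between the cuts.

Let $R$ be the largest power of two not exceeding $\min(L^{1/4},R_{\max})$. We work on the event that $Y\le R$ for $\mathcal C$, $\mathcal C'$ and the outer chains. All probability bounds below refer to intersections with this event.

*Step 1: fixed $\lambda$.* Let $|\lambda|\le10R$ and $t\in\{L^3,L^6\}$. Let $\Xi$ be the solution on an outer chain that satisfies the boundary condition at its far end, and let $z$ be its cut. Let $X$ be a unit vector independent of that chain. Except with probability $e^{-ct}$,

$$|\Xi_n|\le e^{CRt-c|n-z|/\nu}|\Xi_z|\ \text{ for all }n,\qquad|X\wedge\Xi_z|\ge e^{-CRt}|\Xi_z|.\tag{S3}$$

For the first bound, note that $\Xi_n$ is independent of the matrix that carries it to $z$. Apply Lemma 3 at integer distances at least $t$, and Lemma 1(i) elsewhere.

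For the second, let $M$ carry solutions a distance $t$ outward from $z$. By Lemma 3, $|MX|\ge2$ and $|M\Xi_z|\le|\Xi_z|$, except with probability $e^{-ct}$. Decomposing $X$ along $\Xi_z$ and its orthogonal complement gives

$$2\le1+\|M\|\,|X\wedge\Xi_z|/|\Xi_z|.$$

Since $\|M\|\le Ce^{CRt}$, the bound follows.

*Step 2: all $\lambda$ away from poles.* Let $\Phi$ be a holomorphic vector function of norm at most $e^{\rm poly}$, divided by one of the boundary functions. Suppose that $\mathbb P(\|\Phi(\lambda)\|>1)\le e^{-ct}$ for each $|\lambda|\le10R$.

By Markov's inequality, the set $\{\|\Phi\|>1\}$ has area at most $e^{-ct/2}$, outside a negligible event. Lemma 1(ii) and Cauchy–Schwarz then give $\int\ln^+\|\Phi\|\,d^2\lambda\le{\rm poly}\cdot e^{-ct/4}$.

The integrand is subharmonic away from the zeros of the denominator. The mean value inequality therefore yields $\|\Phi(\lambda)\|\le3$ at every $|\lambda|\le9R$ whose distance from those zeros is at least $e^{-t/L}$.

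*Step 3: gluing.* Normalize each outer solution to have $\phi=1$ at its cut. This divides it by its boundary function. Let $\mathcal Z$ be the set of zeros of $D_-D_+D_+'$ in $|\lambda|\le10R$, and let $r_1=e^{-L^2}$. Steps 1 and 2, with $t=L^3$ and $X\parallel\mathbf e$, give

$$|\Xi_n|\le3e^{L^4-c|n-z|/\nu}\qquad\text{when }|\lambda|\le9R,\ \operatorname{dist}(\lambda,\mathcal Z)\ge r_1.\tag{S4}$$

Continue the left solution up to $z_+$ and call it $X$; in the short case it starts from $\mathbf e$. Beyond $z_+$, attach the multiple of the right solution $\Xi$ that has the same $\phi$ at $z_+$. This defines a sequence $\Psi(\lambda)$ with mismatch

$$\Delta=X_{z_+}\wedge\Xi_{z_+}=\pm D_{\mathcal C}/(D_-D_+).$$

Off $\mathcal Z$, the zeros of $\Delta$ are the eigenvalues of $\mathcal C$, and $\Psi$ is the corresponding eigenvector. Define $\Xi'$, $\Psi'$ and $\Delta'$ in the same way for $\mathcal C'$.

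In the region (S4) we have $c\le\sup|\Psi|\le e^{3L^4}$, and likewise for $\Psi'$. The Wronskian $\Xi\wedge\Xi'$ is constant. Evaluating it at the right end of $\mathcal C$ shows that $|\Xi_{z_+}-\Xi'_{z_+}|\le e^{-L^8}$. Use Lemma 1(i) up to distance $L^7$ from $z_+$, and (S4) beyond. Extending $\Psi$ by zero, we obtain

$$\sup|\Psi-\Psi'|\le e^{-L^6},\qquad|\Delta-\Delta'|\le e^{-L^8/2}.\tag{S5}$$

Next apply Steps 1 and 2 with $t=L^6$ to $e^{-L^7}/\Delta$. This is allowed because $X_{z_+}$ is independent of the right outer chain and $|X_{z_+}|\ge ce^{-CRL}$. The result is

$$|\Delta|\ge\tfrac13e^{-L^7}\qquad\text{at distance at least }r_2=e^{-L^5}\text{ from the zeros of }D_{\mathcal C}.\tag{S6}$$

*Step 4: matching modes.* Draw discs of radius $r_2$ around the zeros of $D_{\mathcal C}D_{\mathcal C'}$ in $|\lambda|\le10R$. Each connected component of their union has diameter at most ${\rm poly}\cdot r_2$. Only components meeting $|\lambda|\le2R$ contribute to $S_I$.

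Suppose such a component is at distance at least $2r_1$ from $\mathcal Z$. By (S5), (S6) and Rouché's theorem, it contains equally many eigenvalues of the two chains. By Cauchy's estimate on discs of radius $r_1$, $\Psi$ varies by at most $e^{-L^4}$ across it.

By Lemma 1(i), the scaled norms entering $\xi/\nu$ and the cell weight are within polynomial factors of the supremum norm. Hence the contributions of this component to $S_I(\mathcal C)$ and $S_I(\mathcal C')$ differ by at most ${\rm poly}\cdot e^{-L^4}$.

*Step 5: the remaining modes.* These lie within $3r_1$ of $\mathcal Z$. We show that they have negligible weight in $I$. Condition on the outer disorder and fix one of the polynomially many points of $\mathcal Z$. Let $M_+$ carry solutions from $0$ to $L$ at that point.

In the short case, the direction at $0$ of the left solution is independent of $M_+$. By Lemma 3, the solution grows by a factor $e^{cL}$ between $0$ and $L$, except with probability $e^{-cL}$.

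In the long case, let $M_-$ carry solutions from $0$ to $-\sqrt L$. Let $X^*$ be the unit vector most contracted by $M_+$; it is independent of $M_-$. Except with probability $e^{-c\sqrt L}$, we have $\|M_+\|\ge e^{cL}$ and $|M_-X^*|\ge e^{c\sqrt L}$. For a unit vector $X$ there are two possibilities:

- If $|X\wedge X^*|\ge e^{-cL/2}$, then $|M_+X|\ge e^{cL/2}$.
- Otherwise $|M_-X|\ge\frac12e^{c\sqrt L}$, because $\|M_-\|\le Ce^{CL^{3/4}}$.

Moving $\lambda$ by $3r_1$ changes the matrices between the cuts by at most $Cr_1e^{CRL}$. So these growth bounds persist, up to constants, throughout that disc.

Every eigenvector there thus exceeds its size at $0$ by a factor $ce^{c\sqrt L}$ somewhere. Across $I$ it varies by at most $Ce^{CR}\le Ce^{CL^{1/4}}$. Its weight in $I$ is therefore $O(e^{-c'\sqrt L})$. A union bound over $\mathcal Z$ completes the proof. ∎

**Corollary.** *There is a uniformly bounded number $S_\infty$, independent of $N$, such that for all $N\ge\nu$,*

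$$\Big|\,\mathbb E\sum_jg(\lambda_j,\xi_j/\nu)-\frac N\nu S_\infty\Big|\le C.\tag{S7}$$

*Proof.* Intersect the chain with the neighborhoods of $I$ of radii $1,2,4,\dots$, enlarging one end at a time. Lemma 4 makes the successive differences summable.

For the infinite lattice this defines a limit $S_\infty$ of $\mathbb ES_I$, which does not depend on $I$. For a finite chain it gives

$$|\mathbb ES_I-S_\infty|\le C(1+\text{distance from }I\text{ to the nearest end})^{-2}.$$

Summing over cells gives (S7). ∎

## S4. Proof of Theorem 2

By passing to subsequences, we may assume $N/\ell\to\tau\in[0,\infty]$. Take $\nu=N$ if $\tau<\infty$, and $\nu=\lfloor\ell\rfloor$ otherwise.

Let $\chi\ge0$ be a Lipschitz function supported in $[-1,1]$ with integral one. Define

$$H(k')=\mathbb E\sum_j\chi\big(\nu(\operatorname{Re}q_j-k')\big)\,g(y_j,\xi_j/\nu).$$

Lemma 1 or Eq. (S7) gives $H=O(N/\nu)$, and the same bound holds for any bounded window in $p$. The expected sum of $g$ over $J$ therefore equals

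$$\nu\int_JH(k')\,dk'+O(N/\nu).$$

The error is $o(N|J|)$, because $\nu|J|\to\infty$.

*Finite $\tau$.* Discard the $k'$ with $|k'-\pi/2|<\sqrt{|J|/\nu}$. They form a vanishing fraction of $J$, and Lemma 2 applies to the rest. In the rotating frame,

$$D=e^{i\theta}a+e^{-i\theta}b,\qquad\theta=k'(N+1).$$

By Lemma 1(ii), the limit of $D$ is not identically zero. By Hurwitz's theorem, its zeros and the corresponding solutions converge.

The terms of $|\phi_n|^2$ and $|\phi_n|^4$ that contain $e^{\pm2ik'n}$ or $e^{\pm4ik'n}$ average out, since the amplitudes converge uniformly to continuous functions. Hence $\xi_j/\nu$ converges to $\zeta_j$. Lemma 1 gives uniform integrability.

Thus $H(k')$ is within $o(1)$ of a continuous function of $\theta$. This phase equidistributes over $J$, because $N|J|\to\infty$. For $\tau>0$, rescaling to the unit $\ell$ gives

$$\frac{\pi}{N|J|}\,\mathbb E\sum_{\operatorname{Re}q_j\in J}g(y_j,\xi_j/\ell)\longrightarrow P_\tau(g).\tag{S8}$$

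The case $g=1$ gives the normalization of $\langle\cdot\rangle$. For $\tau=0$ the limit is the clean chain, with zeros spaced by $\pi$ and $\xi/N=2/3$.

So $p_N\to F(\tau)$ along every such sequence, and a diagonal argument shows that $F$ is continuous. It is positive because $\zeta_j>0$.

*Infinite $\tau$.* Equation (S7) holds uniformly in $k'$, including at the band center. Use it to compare the chain with one of $\lfloor T\nu\rfloor$ sites, where $T\ge1$ is fixed. The left side of (S8) then equals

$$P_T(g)+O(1/T)+o(1).$$

Since the left side does not depend on $T$, we get $|P_T(g)-P_{T'}(g)|\le C/T+C/T'$.

In particular, the moments of $P_T$ are bounded. So $P_T$ converges to a probability measure $P_\infty$, with $P_T(g)=P_\infty(g)+O(1/T)$, and (S8) holds for $\tau=\infty$. The $y$-marginal of $P_\infty$ is $\gamma''/2$, which is Eq. (9). Taking $g=\zeta$ gives $TF(T)=A+O(1/T)$, with $A=P_\infty(\zeta)$.

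It remains to show $A>0$. Lemma 1(i) gives

$$\xi\ge\frac{\sum|\phi_n|^2}{\max|\phi_n|^2}\ge\frac{c\nu}{Y}.$$

For a chain of length $T$, the event $Y>\sqrt T$ has probability $O(T^{-\infty})$. Hence $TF(T)\ge cT^{-1/2}$ for large $T$. This is incompatible with $TF(T)=O(1/T)$, so $A>0$, and Eq. (8) follows in this case as well. ∎
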